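\documentclass{article}

\title{Crossing Probabilities on Infinite Planar Maps\\ from Self-Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tQ}{\widetilde Q}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Angel's analogue of Cardy's formula for critical
  site percolation on the half plane UIPT. The symmetry between the two
  colors, together with a shift of a random walk by one unit, forces the
  crossing probabilities to be given exactly by the discrete arcsine law.
  Their scaling limit then follows from the law of large numbers. Neither
  an invariance principle nor fluctuation theory is needed to find it.
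\end{abstract}

\section{Introduction}

The uniform infinite planar triangulation (UIPT) of Angel and Schramm
\cite{AS} is a random lattice on which many questions about percolation have
exact answers. These are usually obtained by revealing the map one face at a
time \cite{A03,AC}. The method works best in the half plane, where the
unexplored part of the map always has the same law.

In this setting Angel \cite{A05} found the counterpart of Cardy's formula,
whose Euclidean version was proved by Smirnov \cite{Smir}. Color the
internal vertices of the half plane UIPT black or white by fair coin tosses.
Let the boundary consist, from left to right, of a white half line, $a$
black vertices, $b$ white vertices and a black half line. Write $Q_{a,b}$
for the probability that a black path joins the two black segments. Angel's
theorem \cite[Theorems 3.1 and 3.3]{A05} states that
\begin{align}
  Q_{a,b} &= \P_a\big(|S_{T_-}|\ge b\big), \label{eq:main1}\\
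  \lim_{\lambda\to\infty} Q_{\lambda a,\lambda b}
    &= \frac1\pi\arccos\frac{b-a}{a+b}
     = \P_a\big(|Y_{T_-}|>b\big). \label{eq:main2}
\end{align}
Here $S$ is an explicit random walk, $Y$ is the Airy stable process (ASP),
i.e.\ the centered $3/2$-stable process with no positive jumps, and $T_-$ is
the hitting time of $(-\infty,0]$.

The proof in \cite{A05} has three stages. An exploration of the map gives
\eqref{eq:main1}. An invariance principle, and with it the convergence of
overshoots, replaces $S$ by $Y$. Finally, the fluctuation theory of stable
processes evaluates the limit. Richier \cite{Rich} extended the formula to
other percolation models, again by way of the stable process. A different,
bijective approach to crossing events is developed in \cite{BHS}.

\medskip

We keep the first stage, in the form of a recursion involving one triangle,
and replace the other two by the identity
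\[
  Q_{i+1,j}-Q_{i,j+1} = u_iu_j, \qquad u_n=\P_n(S_{T_-}=0).
\]
It comes from comparing $S$ with $S+1$ and using the duality
$Q_{a,b}+Q_{b,a}=1$. Summing it along a diagonal gives
$\sum_{i+j=n}u_iu_j=1$, which determines the $u_n$. The result is a formula
for all $a,b$,
\[
  Q_{a,b} = 4^{-n}\sum_{i=0}^{a-1}\binom{2i}{i}\binom{2n-2i}{n-i},
  \qquad n=a+b-1,
\]
from which the limit is read off. No computation with the step distribution
is involved, beyond checking that it is a probability law of mean zero. The
known overshoot law of the ASP is quoted only to recognize the limit, once
found, as the last expression in \eqref{eq:main2}.

Several ingredients are not new. The exploration and the duality are from
\cite{A05}, where the duality appears as a consequence of the analysis
rather than as a tool. The numbers $4^{-n}\binom{2n}n$ are, up to a
constant, the increments of the harmonic function used by Curien and Le~Gall
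\cite{CLG} for the same walk. Budd \cite{Budd1,Budd2} identified them as
universal hitting probabilities for the walks of the lazy peeling process.
In those works they come from enumeration, and one could also reach the
exact formula from them by renewal theory. Extracting a square root from a
convolution identity is familiar from Sparre Andersen's theory of symmetric
walks \cite[Chapter XII]{Feller}. What we have not seen elsewhere is that
the duality of percolation determines the crossing probabilities by itself.

\medskip

Section~\ref{sec:back} derives the standard facts we need about the map from
the enumeration of triangulations. Section~\ref{sec:half} proves
\eqref{eq:main1} and \eqref{eq:main2}. Section~\ref{sec:more}, which is not
needed for that proof, obtains Angel's formulas for other boundary
conditions from the same recursion.

\section{Background}\label{sec:back}

\subsection{Boltzmann triangulations and the half plane UIPT}

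Triangulations may have multiple edges but no loops. They have a simple
boundary and are rooted at a boundary edge. A single edge counts as a
triangulation of the $2$-gon. Give a triangulation of the $m$-gon with $n$
internal vertices the weight $(2/27)^n$. The total weight $Z_m$ is known
(see \cite[Section 2.1]{AR}):
\[
  Z_{k+1}=9^kp_k, \qquad
  p_k=\frac{(2k-2)!}{4^k(k-1)!\,(k+1)!} \qquad (k\ge1).
\]
The normalized weights form the Boltzmann measure $\mu_m$. The Catalan
series gives $\sum_k (k+1)p_kx^k=(1-\sqrt{1-x})/2$. Integrating over $[0,1]$
and evaluating at $1$, we find
\begin{equation}\label{eq:sums}
  \sum_k p_k=\frac16, \qquad \sum_k kp_k=\frac13 .
\end{equation}

Let $e=xy$ be a boundary edge, with $x$ to the left of $y$. The third vertex
$z$ of the triangle containing $e$ is called the \emph{apex}. If $z$ is
internal, deleting $e$ leaves a triangulation of an $(m+1)$-gon. If $z$ is
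on the boundary, $k$ steps to the right of $y$ (or to the left of $x$),
deleting $e$ leaves triangulations of a $(k+1)$-gon and an $(m-k)$-gon,
joined at the cut vertex $z$. These decompositions are bijective and the
weights multiply. Under $\mu_m$ with $m\ge3$, the pieces are therefore
independent Boltzmann triangulations, and the two cases have probabilities
\begin{equation}\label{eq:disc}
  \frac{2}{27}\,\frac{Z_{m+1}}{Z_m}=\frac23\,\frac{p_m}{p_{m-1}}
  \qquad\text{and}\qquad
  \frac{Z_{k+1}Z_{m-k}}{Z_m}=p_k\,\frac{p_{m-k-1}}{p_{m-1}} .
\end{equation}
We call the $(m+1)$-gon or the $(m-k)$-gon the \emph{remainder}. In the half
plane, the remainder is the infinite piece.

The half plane UIPT is the local limit of $\mu_m$. The following facts about
it are from \cite[Section 2]{A05}, and we include the usual argument.

\begin{prop}\label{P:markov}
  The measures $\mu_m$ converge locally to a law on triangulations of the
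  half plane, invariant under reflection and under shifts of the root. At
  any fixed boundary edge, the apex is internal with probability $2/3$, and
  is $k$ steps away on a given side with probability $p_k$. Given the
  position of the apex, the remainder has the law of the whole map.
\end{prop}

\begin{proof}
  Since $p_{k+1}/p_k\to1$, the probabilities \eqref{eq:disc} tend to $2/3$
  and $p_k$. Counting both sides, these limits sum to $1$ by
  \eqref{eq:sums}. Build a map on an infinite boundary by independent steps
  with the limiting probabilities, filling each polygon that is cut off with
  a Boltzmann triangulation. To choose the edges, take a boundary vertex of
  the remainder nearest to the root, and use the edge to its right until the
  vertex is cut off. This has probability $1/6$ at each step, so every ball
  is a.s.\ complete after finitely many steps.

  Any fixed number of steps under $\mu_m$ converge in total variation to
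  those of this construction, so the constructed map is the local limit. It
  inherits the symmetries of $\mu_m$. The same reasoning applies if we make
  the first step at a prescribed edge and then build the remainder by the
  above rule, from a root of its own. This gives the other claims.
\end{proof}

\subsection{Exploration and crossings}

Divide the boundary into four non-empty segments $A,B,C,D$, in this cyclic
order, with $A,C$ black and $B,D$ white. In the half plane, $A$ and $B$ are
finite, and $D$ contains the half line to the left of $A$. If $C$ is finite,
then $D$ also contains the half line to the right of $C$. Internal vertices
are colored independently and uniformly.

A \emph{black crossing} is a black path from $A$ to $C$, and a \emph{white
crossing} is a white path from $B$ to $D$. By planarity they cannot both
occur.

\begin{lemma}\label{L:step}
  Let $e=xy$ be a boundary edge whose endpoints have different colors, and
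  let $z$ be its apex.
  \begin{enumerate}
  \item[(i)] Suppose $z$ is internal, or is joined to $x$ or $y$ by a
    monochromatic stretch of the boundary. Then each crossing occurs in the
    map if and only if it occurs in the remainder. (An internal $z$ joins
    the neighboring segment of its color. Otherwise the piece discarded is
    the one along the stretch.)
  \item[(ii)] Suppose $z$ lies in a segment containing neither $x$ nor $y$.
    Then there is a crossing of the color of $z$, and none of the other
    color.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Deleting $e$ changes no cluster. If $z$ is internal, this proves (i). If
  $z$ is on the boundary, the discarded piece hangs from the cut vertex $z$
  and meets no segment but that of $z$, so it makes no connection between
  segments. In case (ii), one of the edges $xz$, $yz$ is itself a crossing.
\end{proof}

\section{Half plane crossing probabilities}\label{sec:half}

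In this section $|A|=a$, $|B|=b$, and $C,D$ are half lines, so that
$Q_{a,b}$ is the probability of a black crossing.

\subsection{A random walk}

Under $\P_a$, let $S$ be the random walk started at $a$ with steps
distributed as
\[
  X=\begin{cases}
     1 & \text{with probability $1/3$,}\\
     0 & \text{with probability $1/2$,}\\
    -k & \text{with probability $p_k$, for $k\ge1$,}
  \end{cases}
\]
and let $T_-=\inf\{n\ge0: S_n\le0\}$. By \eqref{eq:sums} the walk is
centered. It is therefore recurrent, and $T_-<\infty$ a.s.

\begin{thm}\label{T:walk}
  For $a,b\ge1$,
  \[
    Q_{a,b}=\P_a\big(|S_{T_-}|\ge b\big), \qquad
    Q_{b,a}=\P_a\big(|S_{T_-}|< b\big).
  \]
\end{thm}

\begin{proof}
  Fix $b$. Set $f(a)=Q_{a,b}$ for $a\ge1$, and $f(a)=\mathbf 1\{|a|\ge b\}$
  for $a\le0$. Reveal the apex of the edge between $D$ and $A$. A black
  internal apex lengthens $A$ by one. A white internal apex, or an apex in
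  $D$, leaves the boundary pattern unchanged, and these have total
  probability $1/3+1/6$. An apex $k$ steps to the right shortens $A$ by $k$
  if $k<a$. If $k\ge a$, it lies in $C$ when $|a-k|\ge b$ and in $B$
  otherwise. Thus Proposition~\ref{P:markov} and Lemma~\ref{L:step} give
  \[
    f(a)=\E f(a+X) \qquad (a\ge1).
  \]
  Hence $f(S_{n\wedge T_-})$ is a bounded martingale, and
  $f(a)=\E_af(S_{T_-})$. This is the first formula.

  The same argument shows that a white crossing has probability
  $\P_a(|S_{T_-}|<b)$. Reflecting the map and exchanging the colors
  identifies this probability with $Q_{b,a}$.
\end{proof}

\subsection{An exact formula}

Put $Q_{0,b}=0$ and $Q_{a,0}=1$ for $a,b\ge1$. Theorem~\ref{T:walk} then
holds for all $a,b\ge0$ that are not both zero, and gives
$Q_{a,b}+Q_{b,a}=1$. Let $u_n=\P_n(S_{T_-}=0)$, so that $u_0=1$.

\begin{thm}\label{T:exact}
  We have $u_n=4^{-n}\binom{2n}{n}$, and for $a,b\ge1$,
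  \[
    Q_{a,b}=\sum_{i=0}^{a-1}u_i\,u_{a+b-1-i}.
  \]
\end{thm}

\begin{proof}
  Let $i,j\ge0$. Start $S$ at $i$, so that $S+1$ is the same walk started at
  $i+1$. We compare the event that $S$ has overshoot at least $j+1$ with the
  event that $S+1$ has overshoot at least $j$. If $S_{T_-}<0$, both walks
  stop at time $T_-$, and the two events coincide. If $S_{T_-}=0$, which has
  probability $u_i$, the first event fails and $S+1$ starts afresh from $1$.
  Therefore
  \[
    Q_{i+1,j}-Q_{i,j+1}=u_i\,Q_{1,j}.
  \]
  By duality, $Q_{1,j}=1-Q_{j,1}=u_j$. Summing over $i<a$ along the diagonal
  $i+j=n$, we get
  \[
    Q_{a,n+1-a}=\sum_{i=0}^{a-1}u_iu_{n-i} \qquad (1\le a\le n+1).
  \]
  For $a=n+1$ the left side is $1$. Since this holds for every $n\ge0$,
  \[
    \Big(\sum_{n\ge0} u_nx^n\Big)^2=\frac1{1-x},
  \]
  and $u_n$ is the coefficient of $x^n$ in $(1-x)^{-1/2}$.
\end{proof}

\subsection{The scaling limit}

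From now on, scaled lengths such as $\lambda a$ are rounded down to
integers.

\begin{thm}\label{T:limit}
  For real $a,b>0$,
  \[
    \lim_{\lambda\to\infty}Q_{\lambda a,\lambda b}
    =\frac1\pi\arccos\frac{b-a}{a+b}.
  \]
\end{thm}

\begin{proof}
  Since $u_i=\Gamma(i+\frac12)/(\sqrt\pi\,i!)$, the beta integral gives
  \[
    u_iu_{n-i}
    =\int_0^1\binom ni x^i(1-x)^{n-i}\,\frac{dx}{\pi\sqrt{x(1-x)}} .
  \]
  For integers $a,b\ge1$, Theorem~\ref{T:exact} thus reads
  \[
    Q_{a,b}=\int_0^1\P\big(\mathrm{Bin}(a+b-1,x)<a\big)\,
            \frac{dx}{\pi\sqrt{x(1-x)}} .
  \]
  Replace $a,b$ by $\lambda a,\lambda b$. By the law of large numbers, the
  binomial probability tends to $1$ for $x<a/(a+b)$ and to $0$ for
  $x>a/(a+b)$. By bounded convergence, the limit is
  \[
    \int_0^{a/(a+b)}\frac{dx}{\pi\sqrt{x(1-x)}}
    =\frac1\pi\arccos\frac{b-a}{a+b}. \qedhere
  \]
\end{proof}

To express this number in terms of the ASP, recall the classical overshoot
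law (\cite[Chapters III and VIII]{Bert}, \cite[Example 7]{DK}). For an ASP
started at $a>0$, the time $T_-$ is a.s.\ finite and
\begin{equation}\label{eq:over}
  \P_a\big(|Y_{T_-}|\in dy\big)=\frac{\sqrt a\;dy}{\pi\sqrt y\,(a+y)},
  \qquad y>0.
\end{equation}
The substitution $x=a/(a+y)$ turns $\P_a(|Y_{T_-}|>b)$ into the last
integral. This completes the proof of \eqref{eq:main1} and \eqref{eq:main2}.

\medskip

The values of the exploration probabilities were used in this section only
to ensure $T_-<\infty$. Theorems~\ref{T:exact} and \ref{T:limit} therefore
hold for every reflection invariant half planar triangulation with the
Markov property of Proposition~\ref{P:markov} whose walk a.s.\ becomes
non-positive. This includes the tree-like triangulations $\mathbb H_\alpha$,
$\alpha<2/3$, of Angel and Ray \cite{AR,Ray}. Their walks have steps of mean
$-\infty$ and do not scale to the ASP, yet their crossing probabilities are
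exactly the same.

\section{Further crossing probabilities}\label{sec:more}

The formulas of \cite{A05} that involve two walks follow by applying
Lemma~\ref{L:step} at the edge between $A$ and $B$. Under $\P_{a,b}$, let
$S,S'$ be independent walks started at $a,b$, each making steps with the law
of $X$ at rate $1$ in continuous time. Let $T_-,T'_-$ be their hitting times
of $(-\infty,0]$, and let $\tau=\min(T_-,T'_-)$.

A non-zero jump of the pair equals $(1,0)$ or $(0,1)$ with probability $1/3$
each, and $(-k,0)$ or $(0,-k)$ with probability $p_k$ each. Call a function
$f$ on $\Z^2$ \emph{harmonic} if it has the mean value property for this
jump whenever $a,b\ge1$. By optional stopping, a bounded harmonic function
satisfies $f(a,b)=\E_{a,b}f(S_\tau,S'_\tau)$.

\subsection{Two finite black segments}

Let $Q_{a,b,c}$ be the probability of a black crossing in the half plane
when $A,B,C$ have lengths $a,b,c$. We allow $c=\infty$, which gives
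$Q_{a,b}$. For finite $c$, the next statement is \cite[Theorem 4.1]{A05}.

\begin{thm}\label{T:three}
  We have $Q_{a,b,c}=\P_{a,b}\big(\tau=T'_-,\ |S'_\tau|<c\big)$. For finite
  $c$, this also equals $\P_{c,b}\big(\tau=T'_-,\ |S'_\tau|<a\big)$.
\end{thm}

\begin{proof}
  Set $f(a,b)=Q_{a,b,c}$ for $a,b\ge1$, and $f(a,b)=\mathbf 1\{-c<b\le0\}$
  elsewhere. An apex that is internal, or lies in $A$ or $B$, changes
  $(a,b)$ by the corresponding jump. An apex $k\ge a$ steps to the left lies
  in $D$. An apex $k\ge b$ steps to the right lies in $C$ if $b-k>-c$, and
  in $D$ otherwise. By Lemma~\ref{L:step}, $f$ is harmonic, which gives the
  first formula. The second follows by reflection.
\end{proof}

\subsection{Boltzmann triangulations}

Let $\tQ_{a,b,c,d}$ be the probability of a black crossing under $\mu_m$
when the four segments have lengths $a,b,c,d$, with $m=a+b+c+d$. The next
statement is \cite[Theorem 4.3]{A05}. The proof here does not pass through
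the half plane map.

\begin{thm}\label{T:boltz}
  With $l=S_\tau+S'_\tau+c+d-1$,
  \[
    \tQ_{a,b,c,d}
    =\E_{a,b}\Big(\frac{p_l}{p_{m-1}}\,;\ \tau=T'_-,\ |S'_\tau|<c\Big).
  \]
\end{thm}

\begin{proof}
  Fix $c,d$. For $a\ge1$, set $f(a,b)=p_{a+b+c+d-1}\tQ_{a,b,c,d}$ if
  $b\ge1$, and $f(a,b)=p_{a+b+c+d-1}$ if $-c<b\le0$. Set $f=0$ elsewhere.
  Count an apex in $A$ as lying to the left, and one in $B\cup C$ as lying
  to the right. An apex in $D$ rules out a black crossing. After
  multiplication by $p_{m-1}$, each probability in \eqref{eq:disc} becomes
  its half plane value times $p_{m'-1}$, where $m'$ is the perimeter of the
  remainder. So Lemma~\ref{L:step} shows that the bounded function $f$ is
  harmonic.
\end{proof}

\subsection{Limits in terms of two stable processes}

For completeness we record the scaled forms of these two theorems
\cite[Theorem 3.5, Corollaries 4.2 and 4.4]{A05}. Here we follow Angel in
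using an invariance principle, and claim no simplification.

\begin{coro}
  Let $Y,Y'$ be independent ASPs started at $a,b>0$, define $T_-,T'_-,\tau$
  from them as above, and let $G=\{\tau=T'_-,\ |Y'_\tau|<c\}$. For
  $0<c\le\infty$ we have $Q_{\lambda a,\lambda b,\lambda c}\to\P_{a,b}(G)$.
  For $0<c,d<\infty$,
  \[
    \tQ_{\lambda a,\lambda b,\lambda c,\lambda d}\to
    \E_{a,b}\bigg(\Big(\frac{Y_\tau+Y'_\tau+c+d}{a+b+c+d}\Big)^{-5/2};\
    G\bigg).
  \]
\end{coro}

\begin{proof}
  The steps are centered and bounded above, and $k^{5/2}p_k$ has a positive
  limit. By the stable functional limit theorem \cite{Skor}, the pair
  $\lambda^{-1}(S,S')_{\lambda^{3/2}t}$, started at $(a,b)$ after scaling,
  converges in the Skorokhod topology to $(Y,Y')$ run at a constant speed.
  By \eqref{eq:over}, a.s.\ $Y_{T_-}<0$. By quasi-left continuity, $Y$ is
  then bounded away from $0$ before $T_-$. The same holds for $Y'$, and the
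  two processes have no common jumps. At such a pair of paths, the exit
  point from the quadrant is a continuous function of the paths, so
  $\lambda^{-1}(S_\tau,S'_\tau)$ converges in law to $(Y_\tau,Y'_\tau)$.

  Now $G=\{-c<Y'_\tau\le0\}$, and $Y'_\tau$ has no atom at $0$ or $-c$ by
  \eqref{eq:over}. Thus Theorem~\ref{T:three} passes to the limit. So does
  Theorem~\ref{T:boltz}, since $l\ge\lambda d$ on the event in question,
  which keeps $p_l/p_{m-1}$ bounded.
\end{proof}

\end{document}
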